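\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A weighted inequality for random restrictions\\ and the range of log-concavity of Whitney numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the weighted inequality of Dong, Liu, and Mao from a matroid to its random restrictions. This strengthens the points--lines--planes inequality, and it extends Brylawski's ultra-log-concavity from the characteristic polynomial to all antiferromagnetic Potts partition functions. We then show that the points--lines--planes inequality has no analogue at any index $i\ge4$: the ratio $W_i^2/(W_{i-1}W_{i+1})$ can be arbitrarily small for representable matroids of every rank at least $i+2$. Only the index $i=3$ remains undecided. Finally, we determine all positions at which the Whitney numbers of the second kind can have a strict local minimum. In particular, Rota's unimodality conjecture is true in rank $r$ if and only if $r\le5$.
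\end{abstract}

\section{Introduction}

Let $M$ be a matroid of rank $r$ on a finite set $E$, with rank function $\rk$. Write $\F_i(M)$ for its set of flats of rank $i$. The numbers $W_i(M)=|\F_i(M)|$ are the \emph{Whitney numbers of the second kind}. For flats $F$ and $H$, the notation $F\lessdot H$ means that $H$ covers $F$, and $d_F$ is the number of flats covering $F$. Our terminology follows~\cite{Oxley11}.

The following two conjectures are due to Rota~\cite{Rota71} and Mason~\cite{Mason72}, respectively.

\begin{conj}\label{conj:rota}
The sequence $(W_i(M))_{i=0}^r$ is unimodal.
\end{conj}

\begin{conj}\label{conj:mason}
For $1\le i\le r-1$, we have $W_i(M)^2\ge W_{i-1}(M)W_{i+1}(M)$.
\end{conj}

Larson~\cite{Larson26} disproved Conjecture~\ref{conj:mason}, and Divoux, Larson, Lowen, and Wang~\cite{DLLW26} disproved Conjecture~\ref{conj:rota}. The explicit examples in~\cite{DLLW26} violate log-concavity at $i=73$ in rank $75$, and unimodality in rank $82$. In the positive direction, Dong, Liu, and Mao~\cite{DLM26} proved the sharp \emph{points--lines--planes inequality}
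\begin{equation}\label{eq:plp}
W_2^2\ge\frac32\,\frac{W_1-1}{W_1-2}\,W_1W_3\qquad(r\ge3),
\end{equation}
following special cases due to Stonesifer~\cite{Stonesifer75} and Seymour~\cite{Seymour82}. Also, the top-heavy theorem of Huh and Wang~\cite{HW17} and of Braden, Huh, Matherne, Proudfoot, and Wang~\cite{BHMPW26} gives, for all matroids,
\begin{equation}\label{eq:topheavy}
W_j(M)\le W_k(M)\qquad\text{whenever }j\le k\le r-j.
\end{equation}

Suppose now that $M$ is loopless, and let $\mu$ be the M\"obius function of its lattice of flats. The \emph{unsigned Whitney numbers of the first kind} $w_j(M)$ and their reduced versions $\nu_j(M)$ are given by
\[
w_j(M)=\sum_{F\in\F_j(M)}|\mu(\varnothing,F)|,\qquad
w_j(M)=\nu_j(M)+\nu_{j-1}(M),\qquad \nu_{-1}(M)=0,
\]
where the second formula is used for $r\ge1$. Then $\nu_j(M)>0$ for $0\le j<r$, and $\nu_j(M)=0$ for $j\ge r$. For $X\subseteq E$, we abbreviate $W_j(M|X)$, $w_j(M|X)$, $\nu_j(M|X)$ to $W_j(X)$, $w_j(X)$, $\nu_j(X)$, and we set $\nu_j(\varnothing)=0$.

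Adiprasito, Huh, and Katz~\cite{AHK18} proved that $(w_j(M))$ is log-concave. Brylawski~\cite{Brylawski82} conjectured that it is \emph{ultra-log-concave of order $n=|E|$}, meaning that $w_j(M)/\binom nj$ is log-concave. Dong, Liu, and Mao deduced this conjecture and~\eqref{eq:plp} from a single inequality~\cite[Theorem~1.4]{DLM26}: for all real weights $a_F$,
\begin{equation}\label{eq:dlm}
\sum_{H\in\F_{i+1}(M)}\frac{\bigl(\sum_{F\lessdot H}a_F\bigr)^2}{\nu_{i-1}(H)}
\le\frac{\bigl(\sum_{F\in\F_i(M)}a_F\bigr)^2}{\nu_{i-1}(M)}
+\sum_{F\in\F_i(M)}\frac{d_F-1}{\nu_{i-1}(F)}\,a_F^2 .
\end{equation}

Our first result strengthens~\eqref{eq:dlm}. Fix numbers $p_e\in(0,1]$ for $e\in E$. Throughout, $S$ is the random subset of $E$ that contains each $e$ independently with probability $p_e$.

\begin{thm}\label{thm:weighted}
Let $M$ be loopless of rank $r$, let $1\le i\le r-2$, and suppose that $p_o=1$ for some $o\in E$. For each flat $K$, put $m_K=\nu_{i-1}(S\cap K)$. For each flat $K$ of rank $i$ or $i+1$, let $g_K$ be a real function of $S\cap K$ that is constant if $o\in K$. Then
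\begin{equation}\label{eq:weighted}
\E\Bigl[2\sum_{F\lessdot H}m_Fg_Fg_H-\sum_Hm_Hg_H^2\Bigr]
\le\frac{\bigl(\E\sum_Fm_Fg_F\bigr)^2}{\E\,m_E}
+\E\sum_F(d_F-1)m_Fg_F^2,
\end{equation}
where $F$ ranges over $\F_i(M)$ and $H$ over $\F_{i+1}(M)$.
\end{thm}

When every $p_e$ equals $1$, the choice $g_F=a_F/m_F$ and $g_H=\sum_{F\lessdot H}a_F/m_H$ gives~\eqref{eq:dlm}; the omitted case $i=r-1$ of~\eqref{eq:dlm} is an identity. Averaging~\eqref{eq:dlm} over $S$ does not give~\eqref{eq:weighted}, because $\E(X^2/Y)\ge(\E X)^2/\E Y$ goes in the wrong direction.

To state the applications, define
\[
c_j=\E\,w_j(S),\qquad
D_i=\frac1{c_{i-1}}\sum_{G\in\F_{i-1}(M)}d_G\,\E\,w_{i-1}(S\cap G).
\]
Since $\sum_Gw_{i-1}(S\cap G)=w_{i-1}(S)$, the number $D_i$ is a weighted average of the $d_G$. Hence $2\le D_i\le n-i+1$ for $1\le i\le r-1$, and $D_2\le W_1(M)-1$.

\begin{thm}\label{thm:app}
Let $M$ be loopless of rank $r$ on $n$ elements, and let $p_e\in(0,1]$ be arbitrary.
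\begin{enumerate}
\item For $1\le i\le r-1$, we have
\[
c_i^2\ge\frac{i+1}{i}\,\frac{D_i}{D_i-1}\,c_{i-1}c_{i+1}.
\]
In particular, $(c_j)_{j=0}^r$ is ultra-log-concave of order $n$.
\item If $r\ge3$, then
\[
\bigl(\E\,W_2(S)\bigr)^2\ge\frac32\,\frac{D_2}{D_2-1}\;\E\,W_1(S)\;\E\,W_3(S).
\]
\end{enumerate}
\end{thm}

Both inequalities are equalities for free matroids when the $p_e$ are all equal. For $S=E$, part~(ii) replaces $W_1-1$ in~\eqref{eq:plp} by the average number of lines through a point. Up to sign, the $c_j$ are the coefficients of the antiferromagnetic Potts partition function; see Section~\ref{sec:potts}.

Our remaining results show how far the points--lines--planes inequality can be extended in the index.

\begin{thm}\label{thm:mason}
Let $4\le i\le r-2$ and $\varepsilon>0$. There is a matroid $M$ of rank $r$, representable over a finite field, such that
\[
W_i(M)^2<\varepsilon\,W_{i-1}(M)\,W_{i+1}(M).
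\]
\end{thm}

Conjecture~\ref{conj:mason} is elementary for $i=1$ and $i=r-1$, and it holds for $i=2$ by~\eqref{eq:plp}. Thus it is now decided for every pair $(r,i)$ except those with $i=3$ and $r\ge5$. We have not been able to settle that case. For unimodality, the answer is complete.

\begin{thm}\label{thm:rota}
Let $1\le i\le r-1$. A matroid $M$ of rank $r$ with
\[
W_{i-1}(M)>W_i(M)<W_{i+1}(M)
\]
exists if and only if $r/2+1\le i\le r-2$. In this range, $W_{i-1}(M)/W_i(M)$ and $W_{i+1}(M)/W_i(M)$ can be made arbitrarily large simultaneously. Conjecture~\ref{conj:rota} holds for all matroids of rank $r$ if and only if $r\le5$.
\end{thm}

Section~\ref{sec:weighted} proves Theorem~\ref{thm:weighted} in the Chow ring, and Section~\ref{sec:app} derives Theorem~\ref{thm:app}. Section~\ref{sec:range}, which does not depend on them, constructs two families of rank-six matroids and proves Theorems~\ref{thm:mason} and~\ref{thm:rota}.

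\section{The Chow ring and the weighted inequality}\label{sec:weighted}

We follow the intersection-theoretic approach of~\cite[Section~3]{DLM26}. The new point is that the forms attached to different sets $S$ can be averaged without creating a second positive eigenvalue.

\subsection{The Chow ring and the Hodge--Riemann relations}

Let $N$ be a loopless matroid of rank $s\ge1$ on $E$. Its real Chow ring $A^*(N)$ has a generator $x_F$ of degree one for each nonempty proper flat $F$. The relations say that $x_Fx_G=0$ when $F$ and $G$ are incomparable, and that $\alpha=\sum_{F\ni e}x_F$ is independent of $e\in E$. Put $\beta=\sum_{F\not\ni e}x_F$. The degree map $\deg$ vanishes outside $A^{s-1}(N)$. It takes the value $1$ on $\alpha^{s-1}$ and on the monomial of any complete flag~\cite{AHK18}.

We need two further facts. First, by~\cite[Propositions~2.24 and~2.25]{BHMPW22}, each nonempty proper flat $F$ gives an algebra homomorphism $\varphi_F:A^*(N)\to A^*(N|F)\otimes A^*(N/F)$ with
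\[
\varphi_F(x_G)=
\begin{cases}
x_G\otimes1,&G\subsetneq F,\\
1\otimes x_{G\setminus F},&G\supsetneq F,\\
-\alpha\otimes1-1\otimes\beta,&G=F,\\
0,&\text{otherwise}.
\end{cases}
\]
It satisfies $\varphi_F(\alpha)=1\otimes\alpha$ and
\begin{equation}\label{eq:local}
\deg(zx_F)=(\deg\otimes\deg)\bigl(\varphi_F(z)\bigr).
\end{equation}
Second, we use the Hodge--Riemann relations in degree one.

\begin{thm}[\cite{AHK18}]\label{thm:hr}
Let $s\ge3$, let $c:2^E\to\R$ be submodular with $c(\varnothing)=c(E)=0$, and put $\ell=\sum_Fc(F)x_F$. The form $(u,v)\mapsto\deg(\ell^{s-3}uv)$ on $A^1(N)$ has at most one positive eigenvalue.
\end{thm}

This is proved in~\cite{AHK18} for strictly submodular $c$. The general case follows by adding $\eta|Z|(|E|-|Z|)$ to $c(Z)$ and letting $\eta\to0^+$.

\subsection{Classes of subsets and intersection numbers}

For $\varnothing\ne X\subseteq E$ and any $e\in X$, define
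\[
\beta_X=\sum_{F\cap X\ne\varnothing}x_F-\alpha=\sum_{\substack{F\cap X\ne\varnothing\\ e\notin F}}x_F .
\]
Thus $\beta_E=\beta$. The class $\beta_X$ comes from the submodular function $Z\mapsto\mathbf 1[Z\cap X\ne\varnothing]-\mathbf 1[e\in Z]$.

\begin{lemma}\label{lem:beta}
If $F\cap X\ne\varnothing$, then $\varphi_F(\beta_X)=\beta_{X\cap F}\otimes1$. Moreover,
\[
\deg(\alpha^{s-1-j}\beta_X^j)=\nu_j(N|X)\qquad\text{for }0\le j\le s-1.
\]
\end{lemma}

\begin{proof}
For the first statement, choose $e\in F\cap X$ in the definition of $\beta_X$. A flat that avoids $e$ and is comparable with $F$ is properly contained in $F$, which gives the formula.

We prove the second statement by induction on $j$. The case $j=0$ is clear. For $j\ge1$, fix $e\in X$, expand one factor $\beta_X$, and apply~\eqref{eq:local}. Only flats of rank $j$ contribute, so the induction hypothesis gives
\[
\deg(\alpha^{s-1-j}\beta_X^j)=\sum_{\substack{F\in\F_j(N)\\ e\notin F}}\nu_{j-1}\bigl(N|(X\cap F)\bigr)
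=\sum_{\substack{A\in\F_j(N|X)\\ e\notin A}}|\mu_{N|X}(\varnothing,A)|.
\]
Call the last sum $n_j$, and put $n_0=1$. By Weisner's theorem~\cite[Section~3.9]{Stanley12}, the corresponding sum over the rank-$j$ flats containing $e$ equals $n_{j-1}$. Hence $w_j(N|X)=n_j+n_{j-1}$ for all $j\ge1$, and so $n_j=\nu_j(N|X)$.
\end{proof}

Now take the setting of Theorem~\ref{thm:weighted}, and let $N$ be the truncation of $M$ to rank $i+2$. This does not change the flats of rank at most $i+1$, or the numbers $m_K$. For a set $S$ containing $o$, put
\[
B_S(u,v)=\deg(\beta_S^{i-1}uv),\qquad u,v\in A^1(N).
\]

\begin{proposition}\label{prop:intersection}
Let $F\in\F_i(M)$ and $H\in\F_{i+1}(M)$ both meet $S$. Then
\begin{gather*}
B_S(\alpha,\alpha)=m_E,\qquad B_S(\alpha,x_F)=m_F,\qquad B_S(\alpha,x_H)=0,\\
B_S(x_F,x_F)=-(d_F-1)m_F,\qquad B_S(x_H,x_H)=-m_H,\qquad B_S(x_F,x_H)=\mathbf 1[F\subseteq H]\,m_F.
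\end{gather*}
Generators of distinct flats of the same rank are orthogonal.
\end{proposition}

\begin{proof}
The first formula is Lemma~\ref{lem:beta}, and generators of incomparable flats have product zero. For a nonempty proper flat $K$ meeting $S$, Lemma~\ref{lem:beta} and~\eqref{eq:local} give
\[
B_S(z,x_K)=(\deg\otimes\deg)\bigl((\beta_{S\cap K}^{i-1}\otimes1)\,\varphi_K(z)\bigr).
\]
Let $K=F$. On $N|F$, which has rank $i$, we have $\deg(\beta_{S\cap F}^{i-1})=m_F$ and $\alpha\beta_{S\cap F}^{i-1}=0$. On $N/F$, which has rank two, the classes $\alpha$, $\beta$, and $x_{H\setminus F}$ (for $F\subseteq H$) have degrees $1$, $d_F-1$, and $1$. This gives the three formulas involving $x_F$.

Let $K=H$. Then $N/H$ has rank one, so $\varphi_H(\alpha)=0$ and $\varphi_H(x_H)=-\alpha\otimes1$. On $N|H$ we have $\deg(\alpha\beta_{S\cap H}^{i-1})=m_H$. This gives the other two formulas.
\end{proof}

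\subsection{Proof of the weighted inequality}

The next lemma is a version of the criterion for adding log-concave polynomials used in~\cite{ALGV24}.

\begin{lemma}\label{lem:glue}
Let $B_0$ and $B_1$ be symmetric bilinear forms on a finite-dimensional real vector space, each with at most one positive eigenvalue. Suppose that a vector $y$ satisfies $B_0(y,\cdot)=B_1(y,\cdot)\ne0$ and $B_0(y,y)=0$. Then every convex combination of $B_0$ and $B_1$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
Put $f=B_0(y,\cdot)$. It suffices to show that each $B_j$ is negative semidefinite on the hyperplane $\ker f$. Suppose that $f(z)=0$ and $B_j(z,z)>0$. Choose $w$ with $f(w)=1$. After subtracting a multiple of $z$, we may assume that $B_j(w,z)=0$. For large $t$, the vector $w+ty$ is orthogonal to $z$ and has square $B_j(w,w)+2t>0$. So $B_j$ is positive definite on a plane, which is a contradiction.
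\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For each set $S$ containing $o$, define
\[
v_S=\sum_{\substack{K\in\F_i(M)\cup\F_{i+1}(M)\\ K\cap S\ne\varnothing}}g_K(S\cap K)\,x_K,
\qquad \ell_S=\beta_S+\varepsilon\beta,
\]
where $\varepsilon>0$ is small. On the fixed space $\R\oplus A^1(N)$, consider the form
\[
C_S\bigl((t,u),(t',u')\bigr)=\deg\bigl(\ell_S^{i-1}(tv_S+u)(t'v_S+u')\bigr).
\]
By Theorem~\ref{thm:hr}, it has at most one positive eigenvalue. We claim that the same is true of $\E\,C_S$.

For $e\ne o$, the linear relations of $A^*(N)$ give
\[
y_e:=\sum_{o\in K,\ e\notin K}x_K=\sum_{e\in K,\ o\notin K}x_K.
\]
Every flat in the first sum is incomparable with every flat in the second. Hence $y_ex_K=0$ whenever $e\in K$ and $o\notin K$. In particular, $y_e^2=0$.

If $e\notin S$, then both $\ell_{S\cup e}-\ell_S$ and $v_{S\cup e}-v_S$ are linear combinations of such $x_K$. For the second difference, this is exactly where we use the hypotheses on $g_K$. With $y=(0,y_e)$, we conclude that
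\begin{equation}\label{eq:common}
C_{S\cup e}(y,\cdot)=C_S(y,\cdot),\qquad C_S(y,y)=0.
\end{equation}

We prove the claim for every distribution obtained by fixing the membership in $S$ of some elements other than $o$. We use induction on the number of elements whose membership is still random. If there are none, the claim is already known. Otherwise choose such an element $e$. Let $C_0$ and $C_1$ be the expectations of $C_S$ conditioned further on $e\notin S$ and on $e\in S$. Each has at most one positive eigenvalue by induction, and we must treat $(1-p_e)C_0+p_eC_1$.

If $e$ is parallel to $o$, no flat contains $e$ without $o$, so $C_0=C_1$. Suppose that $e$ is not parallel to $o$. By independence and~\eqref{eq:common}, we have $C_0(y,\cdot)=C_1(y,\cdot)$ and $C_0(y,y)=0$. The number $C_0(y,(0,\alpha))$ is a polynomial in $\varepsilon$. By~\eqref{eq:local} and Lemma~\ref{lem:beta}, its coefficient of $\varepsilon^{i-1}$ is
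\[
\deg(\beta^{i-1}\alpha y_e)=\sum_{\substack{F\in\F_i(M)\\ o\in F,\ e\notin F}}\nu_{i-1}(F)>0.
\]
The sum is nonempty because $\{o,e\}$ extends to an independent set of size $i+1$. Only finitely many such polynomials arise in the induction, so all of them are nonzero for all sufficiently small $\varepsilon>0$. Lemma~\ref{lem:glue} now completes the induction.

Let $\varepsilon\to0^+$. The limiting form still has at most one positive eigenvalue, and the square of $(0,\alpha)$ is $\E\,m_E>0$. The Gram determinant of $(0,\alpha)$ and $(1,0)$ is therefore nonpositive:
\[
\E\,B_S(v_S,v_S)\le\frac{\bigl(\E\,B_S(\alpha,v_S)\bigr)^2}{\E\,m_E}.
\]
Since $m_K=0$ when $K\cap S=\varnothing$, Proposition~\ref{prop:intersection} turns this into~\eqref{eq:weighted}.
\end{proof}

\section{Applications}\label{sec:app}

In this section $M$ is loopless of rank $r$, and $1\le i\le r-1$. We no longer assume that some $p_e$ equals $1$.

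\subsection{Expected Whitney numbers}

Let $a$ be a real function on the subsets of $E$ that vanishes on all sets of rank different from $i$. For a set $X$ of rank $i+1$, put
\[
Q(X)=\frac{\bigl(\sum_{A\in\F_i(M|X)}a(A)\bigr)^2}{\nu_{i-1}(X)}-\sum_{A\in\F_i(M|X)}\frac{a(A)^2}{\nu_{i-1}(A)}.
\]

\begin{proposition}\label{prop:Q}
With $\bar a=\E\sum_{A\in\F_i(M|S)}a(A)$, we have
\[
\E\sum_{X\in\F_{i+1}(M|S)}Q(X)\le\Bigl(1-\frac1{D_i}\Bigr)\frac{\bar a^2}{c_{i-1}}.
\]
\end{proposition}

\begin{proof}
Add a coloop $o$ to $M$, set $p_o=1$, and apply Theorem~\ref{thm:weighted} to the resulting matroid $M'$ and the random set $S\cup o$. Let $G$, $F$, and $H$ range over the flats of $M$ of ranks $i-1$, $i$, and $i+1$. The flats of $M'$ of rank $i$ are the $F$ and the $G\cup o$. Those of rank $i+1$ are the $H$ and the $F\cup o$. The flat $F$ has $d_F+1$ covers in $M'$, and $\nu_{i-1}(M'|(X\cup o))=w_{i-1}(X)$ for $X\subseteq E$.

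Put $a_F=a(S\cap F)$. For a real constant $\kappa$, take
\[
g_F=\frac{a_F}{m_F},\qquad g_H=\frac{\sum_{F\lessdot H}a_F}{m_H},\qquad g_{G\cup o}=0,\qquad g_{F\cup o}=\kappa.
\]
A numerator vanishes whenever its denominator does, and we read $0/0$ as $0$. Then~\eqref{eq:weighted} becomes
\[
\E\sum_H\Bigl[\frac{(\sum_{F\lessdot H}a_F)^2}{m_H}-\sum_{F\lessdot H}\frac{a_F^2}{m_F}\Bigr]
+2\kappa\bar a-\kappa^2\,\E\sum_Fw_{i-1}(S\cap F)\le\frac{\bar a^2}{c_{i-1}}.
\]
If $S\cap H$ spans $H$, the bracket equals $Q(S\cap H)$. Otherwise at most one $F\lessdot H$ has $a_F\ne0$. Such an $F$ satisfies $S\cap F=S\cap H$, so the bracket is zero. Also,
\[
\E\sum_Fw_{i-1}(S\cap F)=\E\sum_F\sum_{G\lessdot F}w_{i-1}(S\cap G)=D_ic_{i-1}.
\]
The choice $\kappa=\bar a/(D_ic_{i-1})$ gives the result.
\end{proof}

We combine this with two local estimates from~\cite[Lemmas~4.3 and~4.5]{DLM26}. A loopless matroid of rank $i+1$ satisfies
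\begin{equation}\label{eq:loc1}
\nu_{i-1}\le i\,\nu_i,
\end{equation}
and a simple matroid of rank three satisfies
\begin{equation}\label{eq:loc2}
\frac{W_2^2}{W_1-1}-\sum_{L\text{ a line}}\frac1{|L|-1}\ge\frac32.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
For (i), take $a(A)=\nu_{i-1}(A)=w_i(A)$ on sets of rank $i$, so that $\bar a=c_i$. If $X$ has rank $i+1$, then~\eqref{eq:loc1} gives
\[
Q(X)=\frac{w_i(X)^2}{\nu_{i-1}(X)}-w_i(X)=\nu_i(X)+\frac{\nu_i(X)^2}{\nu_{i-1}(X)}\ge\frac{i+1}{i}\,\nu_i(X).
\]
The sum of $\nu_i(X)$ over $X\in\F_{i+1}(M|S)$ is $w_{i+1}(S)$, so Proposition~\ref{prop:Q} gives the inequality. Ultra-log-concavity follows from $D_i\le n-i+1$.

For (ii), take $i=2$ and $a=1$ on sets of rank two. Then $\bar a=\E\,W_2(S)$ and $c_1=\E\,W_1(S)$. Applying~\eqref{eq:loc2} to the simplification of $M|X$ gives $Q(X)\ge3/2$, and Proposition~\ref{prop:Q} applies again.
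\end{proof}

\subsection{The Potts model and the Tutte polynomial}\label{sec:potts}

Whitney's expansion of the characteristic polynomial says that $(-1)^jw_j(S)=\sum(-1)^{|A|}$, summed over the sets $A\subseteq S$ of rank $j$. Taking expectations gives
\[
\sum_{j=0}^r(-1)^jc_j\,q^{-j}=\sum_{A\subseteq E}q^{-\rk(A)}\prod_{e\in A}(-p_e).
\]
The right side is the multivariate Tutte polynomial, or Potts partition function~\cite{Sokal05}, at the weights $v_e=-p_e$. By Theorem~\ref{thm:app} and continuity, its unsigned coefficients are ultra-log-concave of order $n$ in the whole antiferromagnetic range $-1\le v_e\le0$. This differs from the theorem of Br\"and\'en and Huh~\cite{BH20} on the Potts model, where the weights are nonnegative and sets are graded by size.

\begin{corollary}
Let $M$ be loopless on $n$ elements, and write its Tutte polynomial as $T_M(1+x,y)=\sum_jt_j(y)x^{r-j}$. For each $y\in[0,1]$, the sequence $(t_j(y))_{j=0}^r$ is ultra-log-concave of order $n$.
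\end{corollary}

\begin{proof}
For $y<1$, set every $p_e$ equal to $1-y$. Then $c_j=(1-y)^jt_j(y)$, and Theorem~\ref{thm:app}(i) applies. The case $y=1$ follows by continuity.
\end{proof}

The endpoint $y=0$ is Brylawski's conjecture~\cite{DLM26}, and $y=1$ is the strong Mason conjecture~\cite{ALGV24,BH20}. No $y>1$ is allowed: $U_{2,n}$ has $t_0=1$, $t_1=n$, and $t_2\ge y^{n-2}$.

\section{The range of log-concavity and unimodality}\label{sec:range}

All asymptotic notation in this section refers to $q\to\infty$. For a set of projective points, we identify the flats of its matroid with the subspaces that the points span.

\subsection{Failure of log-concavity in rank six}

The first family is a partial version of Whittle's $q$-lift~\cite{Whittle89}, an operation also used in~\cite{DLLW26}, with some points defined only over a quadratic extension.

\begin{proposition}\label{prop:rep}
For each square prime power $q$, there is an $\FF_{q^2}$-representable matroid of rank six with
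\[
W_3\ge q^5,\qquad W_5\ge q^{11/2},\qquad W_j=O(q^5)\quad\text{for }j\le4.
\]
\end{proposition}

\begin{proof}
Let $e_0,\dots,e_5$ be the standard basis of $\FF_{q^2}^6$. Fix $\xi\in\FF_{q^2}\setminus\FF_q$ and a subset $\Sigma\subseteq\FF_q$ of size $q^{1/2}$. Let $Y_1$ and $Y_2$ be the sets of $\FF_q$-rational points of the projective planes $\langle e_0,e_2,e_3\rangle$ and $\langle e_0,e_4,e_5\rangle$. Put
\begin{align*}
L&=\{[e_1+te_0]:t\in\FF_q\},&
Z_0&=\{[e_1+(\xi+\sigma)e_0]:\sigma\in\Sigma\},\\
Z_1&=\{[e_1+e_2+\sigma e_0]:\sigma\in\Sigma\},&
Z_2&=\{[e_1+e_4+\sigma e_0]:\sigma\in\Sigma\},
\end{align*}
and $Z=Z_0\cup Z_1\cup Z_2$. We use the matroid on $Y_1\cup Y_2\cup L\cup Z$.

\emph{Lower bounds.} For $u_1,t_1,u_2,t_2\in\FF_q$, let
\[
y_1=e_3+u_1e_2+t_1e_0,\qquad y_2=e_5+u_2e_4+t_2e_0.
\]
The $q^5$ subspaces $\langle y_1,y_2,e_1+te_0\rangle$, with $t\in\FF_q$, are distinct and have rank three. Hence $W_3\ge q^5$.

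Next, take $y_1$, $y_2$, and one point from each of $Z_0,Z_1,Z_2$, with parameters $\sigma_0,\sigma_1,\sigma_2$. Modulo $e_0$, these five vectors form a basis. Their span is therefore $\{v+\theta(v)e_0:v\in\langle e_1,\dots,e_5\rangle\}$ for a unique linear functional $\theta$, given by
\begin{gather*}
\theta(e_1)=\xi+\sigma_0,\qquad \theta(e_2)=\sigma_1-\sigma_0-\xi,\qquad \theta(e_4)=\sigma_2-\sigma_0-\xi,\\
\theta(e_3)=t_1-u_1\theta(e_2),\qquad \theta(e_5)=t_2-u_2\theta(e_4).
\end{gather*}
The first line determines $\sigma_0,\sigma_1,\sigma_2$. Since $\theta(e_2),\theta(e_4)\notin\FF_q$, the second line determines $u_1,t_1,u_2,t_2$. So these hyperplanes are distinct, and $W_5\ge q^4q^{3/2}$.

\emph{Upper bound.} Say that a basis of a flat has type $(k_1,k_2,k_L,k_Z)$ if it splits into $k_1$ points of $Y_1$, $k_2$ points of $Y_2$, $k_L$ points of $L$, and $k_Z$ points of $Z$. The flat is determined by the spans of the first three parts and by the points of the fourth. A plane over $\FF_q$ has $O(q^2)$ points and $O(q^2)$ lines. Hence the number of flats with a basis of a given type is $O(q^\gamma)$, where
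\[
\gamma=2\cdot\mathbf 1[k_1\in\{1,2\}]+2\cdot\mathbf 1[k_2\in\{1,2\}]+\mathbf 1[k_L=1]+k_Z/2.
\]
For bases of size at most four, we have $\gamma\le5$ except for the type $(1,1,1,1)$.

Consider a basis of this type, with points $x=[e_1+te_0]\in L$ and $z\in Z$. The line through $x$ and $z$ contains a point of $Y_1\cup Y_2$. For $z$ in $Z_0$, $Z_1$, or $Z_2$, this point is $[e_0]$, $[e_2+(\sigma-t)e_0]$, or $[e_4+(\sigma-t)e_0]$, respectively. Replacing $z$ by it gives a basis of the same flat with $k_Z=0$. Thus these flats have already been counted, and $W_j=O(q^5)$ for $j\le4$.
\end{proof}

\subsection{Failure of unimodality in rank six}

The second family uses the relaxation of stressed hyperplanes, due to Ferroni, Nasr, and Vecchi~\cite{FNV23}. We include a proof of the form needed here.

\begin{lemma}\label{lem:relax}
Let $M_0$ have rank six, and let $\mathcal H$ be a set of hyperplanes such that $M_0|H\cong U_{5,|H|}$ for each $H\in\mathcal H$. Replace each $H\in\mathcal H$ by all its five-element subsets, and keep all other flats. The result is the family of flats of a rank-six matroid. The new flats are hyperplanes, and the retained flats keep their ranks.
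\end{lemma}

\begin{proof}
We check the flat axioms. The ground set is retained. Every subset of $H\in\mathcal H$ with at most four elements is a retained flat. So the intersection of a new set with any member of the family is again a member. The intersection of two retained flats is a flat of $M_0$, and it cannot be a removed hyperplane.

It remains to see that the covers of each member partition its complement. For flats of rank at most three, the covers are unchanged. For a flat $G$ of rank four, a cover $H\in\mathcal H$ is replaced by the sets $G\cup e$ with $e\in H\setminus G$, which preserves the partition. Finally, a five-element subset of $H$ spans $H$ in $M_0$. Hence the only member properly containing a new set or a retained hyperplane is the ground set. This description of the covers also gives the ranks.
\end{proof}

To apply the lemma, we need a set of points that spans many planes and yet avoids many hyperplanes. Large sets of points and hyperplanes with no incidences between them are studied in~\cite{ESZ18}. We obtain ours from a random affine subspace over $\FF_2$.

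\begin{proposition}\label{prop:valley}
For all sufficiently large $q=2^{4k}$, there is a matroid of rank six with
\[
W_3\ge\Bigl(\frac1{24}-o(1)\Bigr)q^{33/4},\qquad
W_4\le(1+o(1))\,q^8,\qquad
W_5\ge\Bigl(\frac1{240}-o(1)\Bigr)q^{33/4}.
\]
\end{proposition}

\begin{proof}
Let $U\subseteq\mathrm{PG}(5,q)$ be the Veronese surface, consisting of the points
\[
[z_0^2:z_1^2:z_2^2:z_0z_1:z_0z_2:z_1z_2],\qquad [z_0:z_1:z_2]\in\mathrm{PG}(2,q).
\]
A nonzero vector $h\in\FF_q^6$ is the coefficient vector of a plane conic, and the hyperplane $h^\perp$ meets $U$ in the image of that conic. Call $h$ \emph{smooth} if the conic is nonsingular. The other vectors are zeros of a nonzero cubic polynomial, so there are $O(q^5)$ of them. A nonsingular conic has $q+1$ points, no three collinear; see~\cite[Chapter~7]{Hirschfeld98}. Given five of these points, two lines can cover any four of them and miss the fifth. So any five have linearly independent images. Thus
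\begin{equation}\label{eq:uniform}
U\cap h^\perp\text{ represents }U_{5,q+1}\text{ for every smooth }h.
\end{equation}

Put $d=11k$, so that $2^d=q^{11/4}$, and put $\delta=2^{-d-1}$. Choose $x_0,\dots,x_d\in\FF_q^6$ independently and uniformly. For each of the $2^d$ subsets $I\subseteq\{0,\dots,d\}$ of odd size, let $x_I=\sum_{j\in I}x_j$. With $\Tr:\FF_q\to\FF_2$ the trace, define
\[
T=\{h\in\FF_q^6:\Tr(h\cdot x_j)=1\text{ for }0\le j\le d\}.
\]
For $h\in T$ and odd $I$, we have $\Tr(h\cdot x_I)=1$. Hence
\begin{equation}\label{eq:avoid}
x_I\notin h^\perp\qquad\text{for all }h\in T\text{ and all odd }I.
\end{equation}

\emph{Many hyperplanes.} With probability $1-O(2^d/q^6)$, the vectors $x_j$ are independent over $\FF_2$. In that case $|T|=\delta q^6$, since the trace pairing is nondegenerate. Distinct nonzero vectors $h,h'$ give $\FF_2$-independent functionals. So $h\in T$ has probability $\delta$, and $h,h'\in T$ has probability $\delta^2$. The expected number of $h\in T$ that are not smooth, or that have another scalar multiple in $T$, is therefore
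\[
O(q^5\delta+q^7\delta^2)=o(\delta q^6).
\]
By Markov's inequality, the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] The smooth vectors in $T$ define at least $(\frac12-o(1))q^{13/4}$ distinct hyperplanes.
\end{enumerate}

\emph{Many planes.} Any three distinct odd sets $I_1,I_2,I_3$ have $\FF_2$-independent indicator vectors. The only other odd set in their span is their symmetric difference $I_4$. Hence, for every odd $I\notin\{I_1,\dots,I_4\}$, the vectors $x_{I_1},x_{I_2},x_{I_3},x_I$ are independent and uniformly distributed.

Call the triple \emph{good} if $x_{I_1},x_{I_2},x_{I_3}$ span a three-dimensional $\FF_q$-subspace that contains no $x_I$ with $I\notin\{I_1,\dots,I_4\}$. A given triple fails to be good with probability at most $O(q^{-4})+2^dq^{-3}=o(1)$. Each plane is spanned by at most four good triples. By Markov's inequality, the following also holds with probability $1-o(1)$.
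\begin{enumerate}
\item[(b)] The vectors $x_I$ span at least $(\frac14-o(1))\binom{2^d}3=(\frac1{24}-o(1))q^{33/4}$ projective planes.
\end{enumerate}

Fix an outcome satisfying (a) and (b). Let $M_0$ be the matroid on the union of $U$ and the points $[x_I]$. By~\eqref{eq:uniform} and~\eqref{eq:avoid}, it has rank six, and every hyperplane in (a) meets its ground set in a copy of $U_{5,q+1}$. Apply Lemma~\ref{lem:relax} to all these hyperplanes.

The numbers $W_3$ and $W_4$ do not change. The bound on $W_3$ is (b). The number $W_4$ is at most the number of four-dimensional subspaces of $\FF_q^6$, which is $(1+o(1))q^8$. Each relaxed hyperplane gives $\binom{q+1}5$ new hyperplanes. These are all distinct, since each of them spans the hyperplane it came from. Together with (a), this gives the bound on $W_5$.
\end{proof}

\subsection{Proofs in arbitrary rank}

The polynomial $\sum_jW_jx^j$ is multiplicative under direct sums. For a matroid $M$ of rank six, put
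\[
M_t=M\oplus U_{b,b}\oplus U_{2,t}^{\oplus(i-4)}.
\]
Its polynomial is that of $M$ multiplied by $(1+x)^b(1+tx+x^2)^{i-4}$. Therefore
\begin{equation}\label{eq:shift}
\lim_{t\to\infty}\frac{W_{j+i-4}(M_t)}{t^{i-4}}=V_j:=\sum_{k\ge0}\binom bkW_{j-k}(M).
\end{equation}
The rank of $M_t$ is $2i-2+b$. Truncating it to any rank $r\ge i+2$ preserves $W_{i-1}$, $W_i$, and $W_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:mason}]
Take $M$ from Proposition~\ref{prop:rep}, and take $b=r$. Then $V_3\ge q^5$, $V_4=O(q^5)$, and $V_5\ge q^{11/2}$, where the implied constant depends only on $r$. Choose $q$ so large that $V_4^2<\varepsilon V_3V_5$. By~\eqref{eq:shift}, the truncation of $M_t$ to rank $r$ satisfies the required inequality for large $t$. All the summands of $M_t$, and hence its truncations, are representable over a sufficiently large finite extension of $\FF_{q^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rota}]
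If $W_{i-1}>W_i$, then~\eqref{eq:topheavy} forces $2i-1>r$, that is, $i\ge r/2+1$. If $W_i<W_{i+1}$, then $i\le r-2$, because $W_r=1\le W_{r-1}$.

Conversely, suppose that $i+2\le r\le2i-2$, so that $i\ge4$. Take $M$ from Proposition~\ref{prop:valley}, and take $b=0$. Both $V_3/V_4$ and $V_5/V_4$ are bounded below by a positive constant times $q^{1/4}$. Choose $q$ large and then $t$ large. By~\eqref{eq:shift}, the truncation of $M_t$ to rank $r$ has both required ratios as large as we wish.

For $r\ge6$, the index $i=r-2$ lies in this range, so Conjecture~\ref{conj:rota} fails in rank $r$. For $r\le5$, inequality~\eqref{eq:topheavy} gives $W_0\le\dots\le W_{r-2}$. Since also $W_{r-1}\ge W_r$, the sequence is unimodal.
\end{proof}

\end{document}
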